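# Covert Communications against a Jamming Warden under a Variational Distance Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** Covert communication is studied over finite-alphabet channels in which the warden observes the whole block through a noisy channel and then jams the receiver under a cost constraint. The covert capacity under a variational distance constraint is obtained in single-letter form at every key throughput, for both deterministic and stochastic encoders. When the receiver has a strict advantage over the warden, $\frac12\log n+\omega(1)$ key bits achieve the short-key capacity, and this length is necessary when the jamming is additive. The results close the gap between the bounds of Zhang, Bakshi, and Jaggi for the adversarially jammed binary channel. They also show that private randomness gives a positive throughput on channels where deterministic codes with a short key give none.

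## I. Introduction

A transmitter that must go unnoticed by a warden can deliver on the order of $\sqrt n$ bits in $n$ uses of a memoryless channel [1]. The constant in this square-root law is known under a relative entropy constraint [2], [3]. Under variational distance, which governs the errors of the warden's best detector, it is known for binary-input and Gaussian MIMO channels [4], [5], and the second-order term for binary inputs was recently found [6]. In all these works the warden only listens.

Zhang, Bakshi, and Jaggi [7] made the warden a myopic adversary in the sense of [8], [9]. Their warden observes a binary word through a binary symmetric channel and then flips a fraction of its bits. They proved that about $\frac12\log n$ key bits are necessary, and they gave an upper bound on the throughput that does not depend on the key. They achieved this bound, using at least a larger constant multiple of $\log n$ key bits, when the message and key together exceed the warden's information about the codeword. Outside that range their bounds do not meet. To our knowledge these are still the best results, and no characterization exists beyond the binary channel.

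Our starting point is the converse of Wang and Bloch [5], which builds on [1], [4]. They give the warden a suboptimal statistic whose mean shift equals the energy that a codeword delivers to the *legitimate receiver*. Covertness then produces a sub-code on which the receiver's information is small. We align the statistic with a different quantity: the receiver's information after jamming, corrected by the price of the key that hides the codeword. A minimax argument shows that the best such statistic is tight.

We obtain three results.

1. We determine the covert capacity against a jamming warden for general finite alphabets and every key throughput (Theorem 1).
2. For additive jamming and a receiver with a strict advantage, we show that the best error probability with $K$ keys is of order $\min\{1,\sqrt n/K\}$ whenever $\log K=o(\sqrt n)$ (Theorem 8).
3. We solve the binary channel of [7] for all parameters (Corollary 9).

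Several tools come from earlier work. The resolvability argument, and the principle that message and key must cover the warden's information, are from [3]. Channel prefixing and the telescoping identity in Lemma 5 are from [10]. Lemma 4 is a sparse version of a variance bound of Polyanskiy and Verdú [11]. Concentration followed by a union bound over exponentially many adversaries is used in [5], [9], [12]. The attack in Section IV refines that of [7].

## II. Channel Model

### A. Notation

Logarithms are natural, $\Phi$ is the standard normal distribution function, $\mathbb D$ is relative entropy, and $\mathbb V$ is variational distance. Bold letters are words of length $n$, and $\mathrm{wt}(\mathbf x)$ counts nonzero entries. The letter $c$ denotes a positive constant, independent of $n$, that may change between occurrences.

We use Fan's minimax theorem [13] in the following form. If $F(a,b)$ is real-valued, continuous and convex in $a$ on a compact convex set, and concave in $b$ on a convex set, then $\min_a\sup_bF=\sup_b\min_aF$.

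### B. System Model

All alphabets are finite. Alice sends $\mathbf x\in\mathcal X^n$, where $0\in\mathcal X$ is the innocent symbol. The warden Willie observes $\mathbf Z\sim Q_{\mathbf x}\triangleq\prod_iQ_{x_i}$ on $\mathcal Z^n$.

After seeing all of $\mathbf Z$, Willie selects a word $\mathbf s\in\mathcal S^n$ that is *admissible*, meaning $\sum_i\gamma(s_i)\le n\Lambda$. Here $\gamma\ge0$, $\gamma(s_0)=0$ for some $s_0$, and $\Lambda>0$. An *attack* is any randomized map from $\mathbf Z$ to admissible words. Bob observes $\mathbf Y\sim\prod_iW(\cdot|x_i,z_i,s_i)$ on $\mathcal Y^n$.

We assume the following.

- **(A1)** $Q_x(z)>0$ for all $x,z$.
- **(A2)** $Q_0$ is not a mixture of $\{Q_x\}_{x\ne0}$.
- **(A3)** For every $y$ there is a pair $(z,s)$ with $W(y|0,z,s)>0$.

Assumptions (A2) and (A3) are the analogues of the usual conditions for the square-root regime [2], [3].

For functions on $\mathcal Z$, let $\langle f,g\rangle\triangleq\sum_zQ_0(z)f(z)g(z)$ and $\|f\|^2\triangleq\langle f,f\rangle$. Call $f$ *centered* if $\mathbb E_{Q_0}f=0$. By (A2) and separation, we may fix a centered $f_0$ with $\mathbb E_{Q_x}f_0\ge1$ for all $x\neq0$.

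### C. Problem Formulation

The message $m$ and the secret key $k$ are independent and uniform on sets of sizes $M$ and $K$. When active, Alice draws her input from a distribution $\mu_{m,k}$ on $\mathcal X^n$ using private randomness. The encoder is *deterministic* if every $\mu_{m,k}$ is a point mass. When silent, she sends $\mathbf 0$.

From $(\mathbf Y,k)$, Bob outputs a message $\hat m$ or the symbol $\varnothing$ for silence. Willie knows the code but not $(m,k)$. The probability of error is
$$P_e\triangleq\sup_{\text{attacks}}\big(\mathbb P(\hat m\ne m\mid\text{active})+\mathbb P(\hat m\neq\varnothing\mid\text{silent})\big).$$
Write $Q_\mu\triangleq\sum_{\mathbf x}\mu(\mathbf x)Q_{\mathbf x}$ and $\widehat Q\triangleq\frac1{MK}\sum_{m,k}Q_{\mu_{m,k}}$. Fix $\delta\in(0,1)$. A code is *covert* if $\mathbb V(\widehat Q,Q_0^{\otimes n})\le\delta$. As in [5], we normalize by
$$N\triangleq d\sqrt n,\qquad d\triangleq\Phi^{-1}\Big(\frac{1+\delta}2\Big).$$

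**Definition.** A throughput $r$ is achievable with key throughput $\sigma\ge0$ if there are covert codes, one for each large $n$, with
$$P_e\to0,\qquad\liminf\frac{\log M}N\ge r,\qquad\limsup\frac{\log K}N\le\sigma.$$
The covert capacity $C(\sigma)$ is the supremum of such $r$, and is zero if there is none.

*Remark 1.* The error is averaged over the key. A maximum over keys would amount to revealing the key to the jammer.

## III. Main Results

Let $\mathcal U$ be the set of all distributions on $\mathcal X$ for stochastic encoders, and the set of point masses for deterministic encoders. Every argument below covers both cases. Let $\mathcal V$ be the set of kernels $V(s|z)$ whose cost $\sum_{z,s}Q_0(z)V(s|z)\gamma(s)$ is at most $\Lambda$. For $u\in\mathcal U$ and $V\in\mathcal V$, define
$$Q_u\triangleq\sum_xu(x)Q_x,\qquad P_{u,V}(y)\triangleq\sum_{x,z,s}u(x)Q_x(z)V(s|z)W(y|x,z,s).$$
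We identify a symbol $x$ with the point mass at $x$.

A *certificate* is a triple $(V,\lambda,f)$, with $V\in\mathcal V$, $\lambda\ge0$, and $f$ centered, such that
$$(1+\lambda)\,\mathbb D(P_{u,V}\|P_{0,V})-\lambda\,\mathbb D(Q_u\|Q_0)\le\mathbb E_{Q_u}f\qquad\text{for all }u\in\mathcal U.\tag{1}$$
Without jamming and with $\lambda=0$, the scaled and centered statistic of [5] satisfies the Gaussian version of (1) with equality at point masses.

A *design* $\pi$ is a finitely supported nonnegative measure on $\mathcal U$. Its total mass is arbitrary. Define
$$B_V(\pi)\triangleq\sum_u\pi(u)\mathbb D(P_{u,V}\|P_{0,V}),\qquad B(\pi)\triangleq\min_{V\in\mathcal V}B_V(\pi),$$
$$J(\pi)\triangleq\sum_u\pi(u)\mathbb D(Q_u\|Q_0),\qquad g_\pi\triangleq\sum_u\pi(u)\frac{Q_u-Q_0}{Q_0}.$$
Thus $B$ measures Bob's information after jamming, $J$ measures Willie's information, and $\|g_\pi\|$ measures detectability. We say that *Bob has a strict advantage* if $B(\pi)>J(\pi)$ for some design.

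**Theorem 1.** For every $\sigma\ge0$,
$$C(\sigma)=\inf\{\lambda\sigma+2\|f\|:(V,\lambda,f)\text{ is a certificate}\}.\tag{2}$$
If $\sigma>0$, or if Bob has a strict advantage, then also
$$C(\sigma)=\sup\{B(\pi):\|g_\pi\|\le2,\ J(\pi)\le B(\pi)+\sigma\}.\tag{3}$$

Call $V$ *regular* if its cost is strictly less than $\Lambda$ and $P_{0,V}$ has full support. The next lemma is proved in Appendix A.

**Lemma 2.** If $\sigma>0$, or if Bob has a strict advantage, the right-hand sides of (2) and (3) are finite and equal. The infimum is unchanged if $V$ is required to be regular.

### A. Converse Proof

**Proposition 3.** Let $(V,\lambda,f)$ be a certificate with $V$ regular. Every sequence of covert codes with $P_e\to0$ and $\limsup\log K/N\le\sigma$ satisfies
$$\limsup\frac{\log M}N\le\lambda\sigma+2\|f\|.$$

*Proof.* We may assume $f\ne0$. Otherwise, replace $f$ by $\epsilon f_0$ and let $\epsilon\to0$ at the end.

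*a) A test for the warden.* For $A>0$, let $\mathcal R_A\triangleq\{\mathbf z:\sum_if_0(z_i)\le A\sqrt n\}$ and $\epsilon_A\triangleq\|f_0\|_\infty^2/A^2$. Chebyshev's inequality gives
$$Q_0^{\otimes n}(\mathcal R_A)\ge1-\epsilon_A,\qquad Q_{\mathbf x}(\mathcal R_A)\le\epsilon_A\quad\text{if }\mathrm{wt}(\mathbf x)>2A\sqrt n.\tag{4}$$
Take $A=n^{1/10}$ and $w\triangleq2n^{3/5}$. Let $\mathcal G\triangleq\{\mathbf z:\widehat Q(\mathbf z)\le nQ_0^{\otimes n}(\mathbf z)\}$. Willie declares silence on
$$\mathcal R\triangleq\Big\{\mathbf z:\sum_if(z_i)\le\|f\|N\Big\}\cap\mathcal R_A\cap\mathcal G.$$
We have $Q_0^{\otimes n}(\mathcal G^c)\le1/n$. Together with (4) and the central limit theorem, this gives $Q_0^{\otimes n}(\mathcal R)\ge\Phi(d)-o(1)$. Covertness therefore implies
$$\widehat Q(\mathcal R)\ge\Phi(d)-\delta-o(1)=\Phi(-d)-o(1).\tag{5}$$

*b) Extraction of a sub-code.* Fix $\xi>0$ and set
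$$\mathcal L\triangleq\Big\{\mathbf x:\mathrm{wt}(\mathbf x)\le w,\ \sum_i\mathbb E_{Q_{x_i}}f\le(2+\xi)\|f\|N\Big\}.$$
If $\mathrm{wt}(\mathbf x)>w$, then $Q_{\mathbf x}(\mathcal R)=o(1)$ by (4). For any other $\mathbf x\notin\mathcal L$, the sum $\sum_if(Z_i)$ has mean above $(2+\xi)\|f\|N$ and variance $n\|f\|^2+O(w)$. The Berry–Esseen theorem then gives
$$Q_{\mathbf x}(\mathcal R)\le\Phi(-(1+\xi)d)+o(1),$$
uniformly in $\mathbf x$. Comparing with (5), there is a constant $\eta>0$ such that $\mathbb P(\mathbf X\in\mathcal L,\mathbf Z\in\mathcal G)\ge3\eta$ for large $n$.

Define
$$\mathcal A\triangleq\{\mathbf x\in\mathcal L:Q_{\mathbf x}(\mathcal G)\ge\eta\},\qquad\mathcal I\triangleq\{(m,k):\mu_{m,k}(\mathcal A)\ge\eta\}.$$
Then $\mathbb P(\mathbf X\in\mathcal A)\ge2\eta$, and hence $|\mathcal I|\ge\eta MK$. For $(m,k)\in\mathcal I$, let $\nu_{m,k}\triangleq\mu_{m,k}(\cdot\,|\mathcal A)$.

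The following lemma, proved in Appendix B, shows that Willie's log-likelihood ratio fluctuates on a scale much smaller than $\sqrt n$.

**Lemma 4.** If $\nu$ is supported on words of weight at most $w$, then $G\triangleq\log(Q_\nu/Q_0^{\otimes n})$ has variance at most $\rho^2w$ under every $Q_{\mathbf x}$. The constant $\rho$ depends only on the channel.

Take $\nu=\nu_{m,k}$. Since $Q_\nu\le MK\widehat Q/\eta$, we have $G\le\log(nMK/\eta)$ on $\mathcal G$. Each $\mathbf x\in\mathcal A$ gives $\mathcal G$ probability at least $\eta$, so Chebyshev's inequality yields
$$\mathbb E_{Q_{\mathbf x}}G\le\log(nMK/\eta)+\rho\sqrt{w/\eta}.$$
Averaging over $\mathbf x\sim\nu_{m,k}$,
$$\mathbb D(Q_{\nu_{m,k}}\|Q_0^{\otimes n})\le\log MK+O(n^{3/10}).\tag{6}$$

*c) Size of the sub-code.* Let Willie draw $S_i\sim V(\cdot|Z_i)$ independently, switching to $s_0$ if he is about to exceed his budget. For inputs of weight at most $w$, the expected total cost is at most $n\Lambda-cn$. The switch therefore occurs with probability $o(1)$, uniformly over those inputs. Up to this event, Bob's channel is the memoryless channel $x\mapsto P_{x,V}$. Write $P_\nu$ for its output law when the input has law $\nu$.

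Now draw $(m,k)$ uniformly from $\mathcal I$ and $\mathbf X\sim\nu_{m,k}$. The law of $(m,k,\mathbf X)$ is at most $\eta^{-2}$ times the original one. Hence Bob's error over the memoryless channel is at most $P_e/\eta^2+o(1)=o(1)$. Also $H(m|k)\ge\log(\eta M)$. Fano's inequality gives
$$\mathbb E\,\mathbb D(P_{\nu_{m,k}}\|P_{0,V}^{\otimes n})\ge I(m;\mathbf Y|k)\ge(1-o(1))\log M-\log(2/\eta).\tag{7}$$

Inequality (1) extends to blocks, as shown in Appendix C.

**Lemma 5.** For every distribution $\nu$ on $\mathcal X^n$ (every point mass, in the deterministic case),
$$(1+\lambda)\mathbb D(P_\nu\|P_{0,V}^{\otimes n})-\lambda\mathbb D(Q_\nu\|Q_0^{\otimes n})\le\mathbb E_{Q_\nu}\sum_if(Z_i).$$

For $\nu=\nu_{m,k}$, the right-hand side is at most $(2+\xi)\|f\|N$, because $\mathcal A\subseteq\mathcal L$. Average over $\mathcal I$ and insert (6) and (7) to obtain
$$(1-o(1))\log M\le\lambda\log K+(2+\xi)\|f\|N+o(N).$$
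Letting $\xi\to0$ completes the proof. ∎

### B. Achievability Proof

**Proposition 6.** Let $\pi$ be a design, and let $r,\xi>0$ satisfy $\|g_\pi\|<2$ and $r+4\xi<B(\pi)$. Let $M=\lceil e^{rN}\rceil$, and suppose that
$$\log K=O(\sqrt n),\qquad\log MK\ge(J(\pi)+2\xi)N.$$
Then for large $n$ there is a covert code with
$$P_e\le c_1\frac{\sqrt n}K+e^{-cN},$$
where $c_1$ depends only on the channel, $\delta$, and $\xi$.

*Proof.* Let $\pi$ have atoms $u_1,\dots,u_\ell$ with masses $\pi_1,\dots,\pi_\ell$. Let $u_0$ be the point mass at $0$, and put $\alpha\triangleq N/n$.

*a) Code ensemble.* Draw independent words $\mathbf a_{m,k}\in\{0,\dots,\ell\}^n$ with i.i.d. entries, equal to $a\ge1$ with probability $\alpha\pi_a$ and to $0$ otherwise. To send $\mathbf a$, Alice draws $X_i\sim u_{a_i}$ independently. Willie's output then has law $Q_{\mathbf a}\triangleq\prod_iQ_{u_{a_i}}$, whose ensemble average is
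$$\bar Q\triangleq\big(Q_0(1+\alpha g_\pi)\big)^{\otimes n}.$$
The jamming word is conditionally independent of $\mathbf X$ given $(\mathbf a,\mathbf z)$. Hence, under any attack, $\mathbf Y$ has conditional law $\prod_iW_{a_i}(\cdot|z_i,s_i)$ given $(\mathbf a,\mathbf z,\mathbf s)$, where
$$W_a(y|z,s)\triangleq\frac1{Q_{u_a}(z)}\sum_xu_a(x)Q_x(z)W(y|x,z,s).$$

*b) Decoder.* Recall that $\mathbb D(P\|P')=\sup_h\{\mathbb E_Ph-\mathbb E_{P'}(e^h-1)\}$. For functions $h_1,\dots,h_\ell$ on $\mathcal Y$, let
$$\Psi(h,V)\triangleq\sum_{a\ge1}\pi_a\big[\mathbb E_{P_{u_a,V}}h_a-\mathbb E_{P_{0,V}}(e^{h_a}-1)\big].$$
This is concave in $h$ and affine in $V$, and $\sup_h\Psi(h,V)=B_V(\pi)$. By the minimax theorem, we can fix $h$ with
$$\Psi(h,V)\ge r+4\xi\qquad\text{for all }V\in\mathcal V.\tag{8}$$
Set $h_0\triangleq0$ and $\bar h\triangleq\sum_{a\geq1}\pi_a(e^{h_a}-1)$, and define the score
$$\Gamma(\mathbf a,\mathbf y)\triangleq\sum_i\big[h_{a_i}(y_i)-\alpha\bar h(y_i)\big].$$
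Bob outputs $m$ if it is the only message with $\Gamma(\mathbf a_{m,k},\mathbf y)\ge(r+2\xi)N$. Otherwise he outputs $\varnothing$.

For every fixed $\mathbf y$, a random codeword satisfies
$$\mathbb E\,e^{\Gamma(\mathbf a,\mathbf y)}=\prod_i(1+\alpha\bar h(y_i))e^{-\alpha\bar h(y_i)}\le1.$$
Let $E_k(\mathbf y)$ indicate that some codeword of key $k$ scores at least $(r+\xi)N$ on $\mathbf y$. Let $E_{m,k}(\mathbf y)$ indicate the same event with message $m$ excluded. By Markov's inequality and a union bound,
$$\mathbb E\,E_{m,k}(\mathbf y)\le\mathbb E\,E_k(\mathbf y)\le2e^{-\xi N}.\tag{9}$$

*c) Ensemble estimates.* Put $\tau\triangleq e^{(J(\pi)+\xi)N}$, so that $\tau/(MK)\le e^{-\xi N}$. Define
$$L_{m,k}(\mathbf z)\triangleq\frac{Q_{\mathbf a_{m,k}}(\mathbf z)}{\bar Q(\mathbf z)},\qquad\tilde L_{m,k}\triangleq L_{m,k}\,\mathbb 1\{L_{m,k}\le\tau\}.$$
Note that $\mathbb E L_{m,k}(\mathbf z)=1$. Let $\beta(\mathbf a,\mathbf z,\mathbf s)$ be the conditional probability that $\Gamma(\mathbf a,\mathbf Y)<(r+2\xi)N$.

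Call $\mathbf z$ *typical* if its type is within $n^{-1/4}$ of $Q_0$ in each coordinate. By Hoeffding's inequality, atypical words have $\bar Q$-probability at most $e^{-cN}$. The next lemma is proved in Appendix D.

**Lemma 7.** For large $n$, the following hold.

1. $\mathbb V(\bar Q,Q_0^{\otimes n})=2\Phi(d\|g_\pi\|/2)-1+o(1)$.
2. $\sum_{\mathbf z}\bar Q(\mathbf z)\,\mathbb E[L_{m,k}(\mathbf z)-\tilde L_{m,k}(\mathbf z)]\le e^{-cN}$.
3. $\mathbb E[L_{m,k}(\mathbf z)\beta(\mathbf a_{m,k},\mathbf z,\mathbf s)]\le e^{-cN}$, uniformly over typical $\mathbf z$ and admissible $\mathbf s$.

*d) Selection of one code.* We claim that the following four properties hold simultaneously with probability tending to one.

- **(P1)** Every codeword has weight $O(N)$. The supports of any two codewords with the same key share at most $\xi N/(4\|h\|_\infty)$ positions.
- **(P2)** Both $\mathbb V(\widehat Q,\bar Q)$ and $\sum_{\mathbf z}\bar Q(\mathbf z)\frac1{MK}\sum_{m,k}(L_{m,k}-\tilde L_{m,k})(\mathbf z)$ are at most $e^{-cN}$.
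- **(P3)** For all typical $\mathbf z$ and admissible $\mathbf s$,
$$\frac1{MK}\sum_{m,k}\tilde L_{m,k}(\mathbf z)\beta(\mathbf a_{m,k},\mathbf z,\mathbf s)\le e^{-cN}.$$
- **(P4)** For all $\mathbf y,\mathbf z$, with $\Delta\triangleq c_1\sqrt n/(2K)+e^{-cN}$,
$$\frac1K\sum_kE_k(\mathbf y)\le\Delta,\qquad\frac1{MK}\sum_{m,k}\tilde L_{m,k}(\mathbf z)E_{m,k}(\mathbf y)\le\Delta.$$

For (P1), a binomial variable of mean $\mu$ exceeds $t$ with probability at most $(e\mu/t)^t$. Weights have mean $O(N)$, and overlaps have mean $O(1)$. An overlap that is too large thus has probability $e^{-\Omega(N\log N)}$. Since $M^2K=e^{O(N)}$, a union bound applies, provided the constant in the weight bound is large enough.

For (P2), we have $\mathrm{Var}\,\tilde L_{m,k}(\mathbf z)\le\tau$. With Lemma 7(2), this gives
$$\mathbb E\,\mathbb V(\widehat Q,\bar Q)\le e^{-cN}+\tfrac12\sqrt{\tau/(MK)}.$$
Markov's inequality then yields both claims.

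For the other two properties, let $\zeta_1,\dots,\zeta_T\in[0,b]$ be independent with means at most $\mu$. Convexity gives $\mathbb Ee^{t\zeta_j/b}\le\exp((e^t-1)\mu/b)$ for $t>0$. Therefore
$$\mathbb P\Big(\frac1T\sum_j\zeta_j\ge\frac{e^t-1}t\mu+\frac{c_0nb}{tT}\Big)\le e^{-c_0n}.\tag{10}$$
We take $c_0\triangleq1+\log(|\mathcal Z||\mathcal S||\mathcal Y|)$, so that (10) survives a union bound over all $(\mathbf z,\mathbf s,\mathbf y,k)$.

Property (P3) follows from Lemma 7(3) and (10) with $t=1$, $b=\tau$, and $T=MK$.

For (P4), first apply (10) with $t=1$, $b=\tau$, and $T=M$. This shows that, for all $(\mathbf z,k)$,
$$\frac1M\sum_m\tilde L_{m,k}(\mathbf z)\le b_1\triangleq2+\frac{c_0n\tau}M.\tag{11}$$
For fixed $(\mathbf z,\mathbf y)$, consider
$$\zeta_k\triangleq\min\Big\{b_1,\ \frac1M\sum_m\tilde L_{m,k}(\mathbf z)E_{m,k}(\mathbf y)\Big\}.$$
These variables are independent across keys. The factors $\tilde L_{m,k}(\mathbf z)$ and $E_{m,k}(\mathbf y)$ depend on different codewords, so (9) gives $\mathbb E\zeta_k\le2e^{-\xi N}$. Now apply (10) with the large parameter $t=\xi N/2$:
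$$\frac1K\sum_k\zeta_k\le\frac4{\xi N}e^{-\xi N/2}+\frac{2c_0n}{\xi N}\Big(\frac2K+c_0ne^{-\xi N}\Big)\le\Delta,$$
where $c_1\triangleq8c_0/(\xi d)$. By (11), the truncation at $b_1$ is inactive. This proves the second inequality of (P4). The first follows from the same step with $\zeta_k=E_k(\mathbf y)$ and $b=1$.

Fix a code with properties (P1)–(P4).

*e) Covertness and reliability.* Since $\|g_\pi\|<2$, Lemma 7(1) and (P2) give $\mathbb V(\widehat Q,Q_0^{\otimes n})<\delta$ for large $n$.

Fix any attack. If Alice is silent, $\mathbf Y$ is independent of $k$. By (P4), Bob then outputs a message with probability at most $\Delta$.

If Alice is active, $(m,k,\mathbf z)$ has probability $\bar Q(\mathbf z)L_{m,k}(\mathbf z)/(MK)$. By (P2), replacing $L$ by $\tilde L$ and discarding atypical $\mathbf z$ loses at most $e^{-cN}$. By (P3), the true codeword then misses Bob's threshold with probability at most $e^{-cN}$.

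It remains to handle the other codewords. Define $\mathbf Y'$ by keeping $Y_i$ wherever the transmitted word $\mathbf a_{m,k}$ is zero, and resampling from $W(\cdot|0,Z_i,S_i)$ elsewhere. Given $(m,k,\mathbf Z,\mathbf S)$, the law of $\mathbf Y'$ is $\prod_iW(\cdot|0,Z_i,S_i)$. Hence $\mathbf Y'$ is conditionally independent of $(m,k)$ given $\mathbf Z$.

By (P1) and $\alpha N=d^2$, every $m'\ne m$ satisfies
$$|\Gamma(\mathbf a_{m',k},\mathbf Y)-\Gamma(\mathbf a_{m',k},\mathbf Y')|\le\frac{\xi N}2+O(1)\le\xi N.$$
So a wrong codeword can pass Bob's threshold only if $E_{m,k}(\mathbf Y')=1$. By (P2) and (P4), this has probability at most
$$e^{-cN}+\sum_{\mathbf z,\mathbf y}\bar Q(\mathbf z)\,\mathbb P(\mathbf Y'=\mathbf y|\mathbf Z=\mathbf z)\,\frac1{MK}\sum_{m,k}\tilde L_{m,k}(\mathbf z)E_{m,k}(\mathbf y)\le e^{-cN}+\Delta.$$
Adding the three error terms proves the proposition. ∎

*Proof of Theorem 1.* First suppose that $\sigma>0$ or that Bob has a strict advantage. Proposition 3 and Lemma 2 give the upper bound.

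For the lower bound, there is a design $\pi_\circ$ with $\|g_{\pi_\circ}\|<2$ and $J(\pi_\circ)<B(\pi_\circ)+\sigma$. Take $\pi_\circ=0$ if $\sigma>0$, and otherwise scale down a design that witnesses the strict advantage. Since $B$ is concave and nonnegative, mixing a feasible design in (3) with a little of $\pi_\circ$ makes both constraints strict, with an arbitrarily small loss in $B$.

For the resulting $\pi$, take $r$ just below $B(\pi)$ with $r+\sigma>J(\pi)$, a small $\xi$, and $K=\lceil ne^{\sigma N}\rceil$. Proposition 6 shows that $r$ is achievable.

It remains to prove (2) at $\sigma=0$ in general. The right-hand side of (2) is an infimum of nondecreasing affine functions of $\sigma$, so it is right-continuous at $0$. The capacity $C(\sigma)$ is also right-continuous at $0$, by a diagonal choice of codes as $\sigma\downarrow0$. Hence (2) extends to $\sigma=0$. ∎

*Remark 2.* The attack in the converse is causal, while the code resists every noncausal attack. Seeing future observations therefore does not help Willie reduce the capacity.

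## IV. Covert Communication with a Short Key

We now ask how much key is needed to achieve $C(0)$. Call the jamming *additive* if $\mathcal X=\mathcal S$ is an abelian group with identity $0=s_0$, and $W(y|x,z,s)=W'(y|x+s)$.

**Theorem 8.**

1. Suppose that Bob has a strict advantage. Then $C(0)>0$, and for each $r<C(0)$ there is a constant $c_1'$ with the following property. For any key sizes with $\log K=o(\sqrt n)$ and all large $n$, there is a covert code with $\log M\ge rN$ and $P_e\le c_1'\sqrt n/K$.
2. If the jamming is additive, there is $c_2>0$ such that every covert code of sufficiently large length has $P_e\ge c_2\min\{1,\sqrt n/K\}$.

When both hypotheses hold, vanishing error at any throughput below $C(0)$ is thus possible exactly when $\log K-\frac12\log n\to\infty$.

*Proof.* *a) Sufficiency.* Positivity of $C(0)$ follows from (3). As in the proof of Theorem 1, choose $\pi$ with $\|g_\pi\|<2$ and $B(\pi)>\max\{r,J(\pi)\}$. Choose $r'$ strictly between these two numbers. For small $\xi$, Proposition 6 applies to $r'$ without any help from the key. Its term $e^{-cN}$ is $o(\sqrt n/K)$.

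*b) Necessity.* Let $\eta\triangleq(1-\delta)/2$, and choose the constant $A$ in (4) so that $\epsilon_A=\eta/2$. Call a word *light* if its weight is at most $2A\sqrt n$. Covertness and (4) give
$$1-\epsilon_A-\delta\le\widehat Q(\mathcal R_A)\le\mathbb P(\mathbf X\text{ is light})+\epsilon_A,$$
so Alice's word is light with probability at least $\eta$. Put
$$T\triangleq\max\Big\{1,\Big\lfloor\min\Big\{\eta K,\frac{\Lambda\sqrt n}{2A(1+\max_s\gamma(s))}\Big\}\Big\rfloor\Big\}.$$
For large $n$, any sum of at most $T$ light words is admissible.

Draw $(k_j,\mathbf X_j)$, $1\le j\le T$, independently from the joint law of key and word conditioned on lightness. Let $\mathbf Y$ be the output of $W'$ with input $\sum_j\mathbf X_j$.

For each $j$, this output is what Bob sees when Alice sends $\mathbf X_j$ and Willie jams with the sum of the other words. Hence the decoder with key $k_j$ outputs $\varnothing$ on $\mathbf Y$ with probability at most $P_e/\eta$.

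Each key value has probability at most $1/(\eta K)$, so the expected number of repetitions among the $k_j$ is at most $T(T-1)/(2\eta K)\le T/2$. Thus the expected number of distinct keys whose decoder outputs a message on $\mathbf Y$ is at least $T(\frac12-P_e/\eta)$.

Willie can produce the same $\mathbf Y$ while Alice is silent, by jamming with $\sum_j\mathbf X_j$. The true key is then uniform and independent of $\mathbf Y$, so
$$P_e\ge\frac TK\Big(\frac12-\frac{P_e}\eta\Big).$$
Therefore $P_e\ge\min\{\eta/4,\ T/(4K)\}$, which proves the claim. ∎

## V. Comparison and Discussion

With a passive warden, binary inputs, and a large key, (3) reduces to $2\mathbb D(P_1\|P_0)/\sqrt{\chi_2(Q_1\|Q_0)}$, the constant of [4].

Now consider the channel of [7]. All alphabets are binary, $Y=X\oplus S$, Willie observes $X$ through a binary symmetric channel with crossover probability $q\in(0,\frac12)$, and he may flip $np$ bits, with $p>0$. Let $D_2$ be the binary relative entropy. For $p<q$ and $u\in[0,1]$, set
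$$b(u)\triangleq D_2\big(p+u(1-\tfrac pq)\,\|\,p\big),\qquad j(u)\triangleq D_2\big(q+u(1-2q)\,\|\,q\big),\qquad t\triangleq\frac{2\sqrt{q(1-q)}}{1-2q}.$$
In our normalization, the upper bound of [7] is $t\,b(1)$ for $p<q$, and zero for $p\ge q$. The following corollary is proved in Appendix E.

**Corollary 9.** The capacity is zero if $p\ge q$. Let $p<q$.

1. With deterministic encoders, $C(\sigma)=t\,b(1)$ if $b(1)\ge j(1)$. Otherwise,
$$C(\sigma)=b(1)\min\Big\{t,\frac\sigma{j(1)-b(1)}\Big\}.$$
2. With stochastic encoders,
$$C(\sigma)=\inf_{\lambda\ge0}\Big\{\lambda\sigma+t\sup_{0<u\le1}\frac{[(1+\lambda)b(u)-\lambda j(u)]^+}u\Big\}.\tag{12}$$
3. With stochastic encoders, $C(0)>0$ if and only if
$$(1-q)(q-p)^2>q\,p(1-p)(1-2q)^2.\tag{13}$$
In that case $C(0)=t\,b(u^*)/u^*$, where $u^*\triangleq\max\{u\le1:b(u)\ge j(u)\}$, and both parts of Theorem 8 apply.

For example, take $p=0.14$ and $q=0.25$. Then $b(1)\approx0.523$ is smaller than $j(1)\approx0.549$, so deterministic codes with $o(\sqrt n)$ key bits have zero throughput. However, (13) holds, with $u^*\approx0.75$. If Alice privately drops about a quarter of her pulses, she achieves $C(0)\approx0.72$ with $\frac12\log n+\omega(1)$ key bits. An unlimited key would give $t\,b(1)\approx0.91$.

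The results have three limits. The codes are not computationally efficient. The lower bound on the key length is proved only for additive jamming. Continuous alphabets are not treated.

## Appendix A: Proof of Lemma 2

Let $S$ be the supremum in (3), and let $\Pi\triangleq\{\pi:\|g_\pi\|\le2\}$. By (A3), a small mixture of the uniform kernel with the constant kernel $s_0$ is a regular kernel $V_\circ$.

Convexity gives $\mathbb D(P_{u,V_\circ}\|P_{0,V_\circ})\le c\,(1-u(0))$. Moreover,
$$\sum_u\pi(u)(1-u(0))\le\langle f_0,g_\pi\rangle\le\|f_0\|\,\|g_\pi\|.\tag{14}$$
Hence $B\le B_{V_\circ}\le c_\circ$ on $\Pi$ for some constant $c_\circ$, and $S$ is finite.

For any certificate and any $\pi$ feasible in (3),
$$B(\pi)\le\lambda\sigma+(1+\lambda)B_V(\pi)-\lambda J(\pi)\le\lambda\sigma+\langle f,g_\pi\rangle\le\lambda\sigma+2\|f\|.$$
So $S$ is at most the infimum in (2).

For the reverse inequality, note that $B$ is concave, $J$ is linear, and some $\pi\in\Pi$ has $J(\pi)<B(\pi)+\sigma$. The Lagrange multiplier theorem for strictly feasible convex programs [14, §8.3] gives $\lambda\ge0$ such that
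$$(1+\lambda)B(\pi)-\lambda J(\pi)\le S-\lambda\sigma\qquad\text{for all }\pi\in\Pi.$$
For $\epsilon\in(0,1)$, let $\mathcal V_\epsilon\triangleq(1-\epsilon)\mathcal V+\epsilon V_\circ$. All kernels in this compact convex set are regular. On it, $B_V(\pi)$ is finite, continuous, and convex in $V$. Convexity also gives $\min_{V\in\mathcal V_\epsilon}B_V(\pi)\le B(\pi)+\epsilon c_\circ$ on $\Pi$.

By the minimax theorem, there is a single $V\in\mathcal V_\epsilon$ such that
$$\sum_u\pi(u)\varphi(u)\le\kappa\triangleq S-\lambda\sigma+(1+\lambda)\epsilon c_\circ\qquad\text{for all }\pi\in\Pi,$$
where $\varphi(u)$ is the left-hand side of (1). Taking $\pi=0$ shows $\kappa\ge0$.

By scaling, $\sum_u\pi(u)\varphi(u)\le\frac\kappa2\|g_\pi\|$ for every design. If $g_\pi=0$, both sides vanish by (14). Equivalently,
$$\sup_\pi\ \min_{f\text{ centered},\ \|f\|\le\kappa/2}\Big[\sum_u\pi(u)\varphi(u)-\langle f,g_\pi\rangle\Big]\le0.$$
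A second application of the minimax theorem gives one $f$ that works for all $\pi$. Taking $\pi$ to be a unit mass at $u$ gives (1). Thus $(V,\lambda,f)$ is a certificate with $V$ regular, and its value is at most $S+(1+\lambda)\epsilon c_\circ$. Let $\epsilon\to0$. ∎

## Appendix B: Proof of Lemma 4

Let $l_x\triangleq Q_x/Q_0$ and $\rho\triangleq\max_{x,z,z'}l_x(z')/l_x(z)$, which is finite by (A1). Under the prior $\nu$, let $p_i(\mathbf z)\triangleq\mathbb P(X_i\ne0|\mathbf Z=\mathbf z)$.

If $\mathbf z'$ differs from $\mathbf z$ only in position $i$, then, since $l_0=1$,
$$e^{G(\mathbf z')-G(\mathbf z)}=\mathbb E\Big[\frac{l_{X_i}(z_i')}{l_{X_i}(z_i)}\,\Big|\,\mathbf Z=\mathbf z\Big]\le1+\rho\,p_i(\mathbf z).$$
Hence $[G(\mathbf z')-G(\mathbf z)]^+\le\rho\,p_i(\mathbf z)$. Also $\sum_ip_i(\mathbf z)^2\le\sum_ip_i(\mathbf z)\le w$ for every $\mathbf z$.

Let $\mathbf Z$ have any product law, and let $\mathbf Z^{(i)}$ be $\mathbf Z$ with coordinate $i$ resampled. The Efron–Stein inequality [15, Thm. 3.1] gives
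$$\mathrm{Var}\,G(\mathbf Z)\le\sum_i\mathbb E\big([G(\mathbf Z^{(i)})-G(\mathbf Z)]^+\big)^2\le\rho^2w.\qquad∎$$

## Appendix C: Proof of Lemma 5

Let $\mathbf X\sim\nu$, and let $(\mathbf Y,\mathbf Z)$ be the outputs of the memoryless channel defined by $V$. Let $U_i$ be the conditional law of $X_i$ given $T_i\triangleq(Y^{i-1},Z_{i+1}^n)$. Then $U_i\in\mathcal U$, and the conditional laws of $Y_i$ and $Z_i$ given $T_i$ are $P_{U_i,V}$ and $Q_{U_i}$.

Let $H_i$ be the relative entropy of the law of $(Y^i,Z_{i+1}^n)$ with respect to $P_{0,V}^{\otimes i}\otimes Q_0^{\otimes(n-i)}$. Expanding $H_i$ and $H_{i-1}$ by the chain rule, with $T_i$ first, gives
$$H_i-H_{i-1}=\mathbb E\big[\mathbb D(P_{U_i,V}\|P_{0,V})-\mathbb D(Q_{U_i}\|Q_0)\big].$$
The chain rule and convexity also give
$$H_n\le\sum_i\mathbb E\,\mathbb D(P_{U_i,V}\|P_{0,V}).$$
The left-hand side of the lemma equals $H_n+\lambda(H_n-H_0)$. Substitute the two displays and apply (1) to each $U_i$. ∎

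## Appendix D: Proof of Lemma 7

*Part 1.* Put $v\triangleq d\|g_\pi\|$, which is positive by (14) because $B(\pi)>0$. The log-likelihood ratio $\sum_i\log(1+\alpha g_\pi(Z_i))$ converges in law to $\mathcal N(-v^2/2,v^2)$ under $Q_0^{\otimes n}$, and to $\mathcal N(v^2/2,v^2)$ under $\bar Q$. The variational distance is the difference between the two probabilities that this ratio is positive.

*Part 2.* The quantity to bound is $\mathbb P(L_{m,k}(\mathbf Z)>\tau)$, where $\mathbf a_{m,k}$ is random and $\mathbf Z\sim Q_{\mathbf a_{m,k}}$. Fix a small $\theta>0$. Since $g_\pi$ is centered, each coordinate contributes to $\mathbb E[L_{m,k}(\mathbf Z)^\theta]$ the factor
$$1+\alpha\sum_{a\ge1}\pi_a\Big(\sum_zQ_{u_a}(z)^{1+\theta}Q_0(z)^{-\theta}-1\Big)+O(\alpha^2)=1+\alpha\big(\theta J(\pi)+O(\theta^2)\big)+O(\alpha^2).$$
Markov's inequality bounds the probability by $\exp(-\theta\xi N+O(\theta^2)N+O(1))$. This is at most $e^{-cN}$ when $\theta$ is small enough.

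*Part 3.* Weighting the ensemble by $L_{m,k}(\mathbf z)$ gives the posterior law of the codeword given $\mathbf z$. Under this law the pairs $(a_i,Y_i)$ are independent, and for $a\ge1$,
$$\mathbb P(a_i=a)=\alpha\pi_a\frac{Q_{u_a}(z_i)}{Q_0(z_i)}+O(\alpha^2).$$
The summands of $\Gamma$ are therefore independent and bounded, with second moments $O(\alpha)$. Their means are $\alpha\psi(z_i,s_i)+O(\alpha^2)$, where
$$\psi(z,s)\triangleq\sum_{a\ge1}\pi_a\frac{Q_{u_a}(z)}{Q_0(z)}\sum_yW_a(y|z,s)h_a(y)-\sum_yW_0(y|z,s)\bar h(y).$$
By the definition of $W_a$, we have $\sum_{z,s}Q_0(z)V(s|z)\psi(z,s)=\Psi(h,V)$ for every kernel $V$.

Let $\hat V$ be the conditional type of $\mathbf s$ given $\mathbf z$. Since $\mathbf z$ is typical and $\mathbf s$ is admissible, $\hat V$ has cost at most $\Lambda+O(n^{-1/4})$. Moving a mass $O(n^{-1/4})$ to $s_0$ puts it in $\mathcal V$. By (8), the mean of $\Gamma$ is at least
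$$N\big(r+4\xi-O(n^{-1/4})\big)\ge(r+3\xi)N.$$
Its variance is $O(N)$. Bernstein's inequality therefore bounds the probability that $\Gamma<(r+2\xi)N$ by $e^{-cN}$, uniformly in $(\mathbf z,\mathbf s)$. ∎

## Appendix E: Proof of Corollary 9

If $p\ge q$, the kernel $s=z$ belongs to $\mathcal V$ and makes $Y$ independent of $X$. Then $(V,0,0)$ is a certificate, and the capacity is zero.

Let $p<q$. Under any $V\in\mathcal V$, an input $0$ is flipped with probability at most $p$. Because $Q_1/Q_0\le(1-q)/q$, an input $1$ is flipped with probability at most $p(1-q)/q$. Both bounds are attained by the kernel $V^*$ that flips with probability $p/q$ when $z=1$ and never when $z=0$, which is the attack of [7].

The two bounds sum to $p/q<1$. Hence the binary channel induced by $V^*$ is a degraded version of the channel induced by any other $V$. So $V^*$ minimizes $\mathbb D(P_{u,V}\|P_{0,V})$ for every $u$, and the minimum is $b(u)$, where $u$ now denotes the probability of the input $1$.

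A centered $f$ has $\mathbb E_{Q_u}f=\kappa u$ and $2\|f\|=t|\kappa|$ for some real $\kappa$. Thus (2) becomes (12). Restricting to $u=1$ and minimizing over $\lambda$ gives the deterministic formula.

For part 3, direct differentiation gives
$$\frac1{j''(u)}=-u^2+u+\frac{q(1-q)}{(1-2q)^2},\qquad\frac1{b''(u)}=-u^2+\frac{1-2p}{1-p/q}\,u+\frac{p(1-p)}{(1-p/q)^2}.$$
The difference $e\triangleq1/j''-1/b''$ is affine and strictly decreasing, and it has the sign of $b''-j''$. Condition (13) says that $e(0)>0$. Both $b$ and $j$ vanish at $0$ together with their first derivatives. Write $\varphi_\lambda\triangleq(1+\lambda)b-\lambda j$.

If $e(0)\le0$, then $b<j$ on $(0,1]$. The continuous functions $[\varphi_\lambda(u)]^+/u$, extended by $0$ at $u=0$, decrease pointwise to zero as $\lambda\to\infty$. By Dini's theorem the convergence is uniform, so $C(0)=0$.

If $e(0)>0$, then $b>j$ near $0$, so Bob has a strict advantage and $u^*>0$. Evaluating (12) at $u^*$ gives $C(0)\ge t\,b(u^*)/u^*$. If $u^*=1$, the choice $\lambda=0$ gives equality, because $b(u)/u$ is increasing.

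If $u^*<1$, the function $b-j$ is first convex and then strictly concave, so $b(u^*)=j(u^*)$ and $(b-j)'(u^*)<0$. We can therefore choose $\lambda>0$ so that $u^*$ is a stationary point of $\varphi_\lambda(u)/u$. The sign of $\varphi_\lambda''$ is that of $1/j''+\lambda e$, a concave quadratic that is positive at $0$. Hence
$$u\varphi_\lambda'(u)-\varphi_\lambda(u)=\int_0^uv\,\varphi_\lambda''(v)\,dv$$
is positive before its zero $u^*$ and negative after it. So $u^*$ maximizes $\varphi_\lambda(u)/u$, and (12) gives $C(0)\le t\,b(u^*)/u^*$. ∎
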